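# The Smallest Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use U-duality to find how far a torus can shrink in M-theory when its metric and form fields are arbitrary. For $3\le d\le 8$, every compactification on $T^d$ has one of three dual descriptions. The first is M-theory with no cycle shorter than the Planck circumference. The others are type IIA with $g_s\le1$ and type IIB with $g_s\le 2/\sqrt3$, with no cycle shorter than the self-dual one. In each case the torus has volume at least $\gamma_{d-1}^{-(d-1)/2}$, where $\gamma_n$ is Hermite's constant. All these constants are optimal. The smallest eleven dimensional 3-, 4- and 5-tori have volumes exactly $\sqrt3/2$, $1/\sqrt2$ and $1/2$. For $d=6,7,8$ we bound the smallest volume from both sides. The bounds on cycles and couplings extend to $d=9,10$ inside the Tits cone.

## 1. Introduction

Fischler, Halyo, Rajaraman and Susskind [1] asked what becomes of M-theory, and of its Matrix description, when a rectangular $d$-torus shrinks to zero size. For $d\le5$ they found dual descriptions with neither an infinite coupling nor a vanishing radius. For $d\ge6$ they found none, and suggested that toroidal compactification might break down.

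That obstacle was removed with the Weyl group of $E_d$ [2]. Banks, Fischler and Motl [3] showed that for $d\le8$ every extreme limit of a rectangular torus without form fields is dual to eleven dimensional supergravity or a weakly coupled type II string (see also [4]). They also found the regions where this holds for $d=9,10$. The boundary of the full moduli space is described by rational parabolic subgroups [5]. Bossard and Loty [6] constructed fundamental domains for the duality groups other than $E_8$.

The asymptotic results treat form fields as angles that do not matter, and they leave all factors of order one undetermined. For a shrinking torus these factors are essential. We shall see that with generic form fields it approaches no boundary point, and returns forever to the interior of moduli space. So one needs a statement that holds at every point.

For T-duality alone, such statements go back to Silverstein [7], who showed that short cycles can always be removed and deduced a lower bound on the volume. Mehra [8] recently used null sublattices of least covolume to bound the gaps of Narain theories. Here we treat the full U-duality group.

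We first fix conventions. Eleven dimensional lengths are measured in units of $2\pi l_{11}$, and string frame lengths in units of $2\pi\sqrt{\alpha'}$. The *systole* of a torus is the length of its shortest closed geodesic. If the M-theory torus has volume $V$, the dimensionless Yang–Mills coupling of [1] is $\tilde g^2=2\pi V^{-3/d}$.

The least volume of a flat $n$-torus of systole 1 is $w_n=\gamma_n^{-n/2}$. For $2\le n\le8$ it is attained only by the period lattice $Q_n/\sqrt2$, where $Q_n$ is the root lattice listed below [9].

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $Q_n$ | $A_2$ | $A_3$ | $D_4$ | $D_5$ | $E_6$ | $E_7$ | $E_8$ |
| $w_n$ | $\sqrt3/2$ | $2^{-1/2}$ | $1/2$ | $2^{-3/2}$ | $\sqrt3/8$ | $1/8$ | $1/16$ |

Our only physical assumption is U-duality [10]. We prove the following.

**1.** Let $3\le d\le8$. Every vacuum, with any metric and form fields, has a dual description of one of three kinds:

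- **(M)** M-theory on $T^d$ with systole $\ge1$;
- **(A)** type IIA on $T^{d-1}$ with systole $\ge1$ and $g_s\le1$;
- **(B)** type IIB on $T^{d-1}$ with systole $\ge1$ and $g_s\le2/\sqrt3$.

The torus in this description has volume at least $w_{d-1}$. The statement becomes false if any one systole bound is raised, if either coupling bound is lowered, or if the common volume bound is raised.

**2.** Let $V_*$ be the largest eleven dimensional volume among the duals of a vacuum. Let $V_d$ be the infimum of $V_*$ over all vacua. Then $V_d\ge w_{d-1}$ for $3\le d\le 8$, so $\tilde g^2$ can always be brought below a fixed number.

- a) For $d=3,4,5$ we have $V_d=w_{d-1}$. The smallest 5-torus is unique. It is $\mathbb R^5/D_5^*$ with a half-integral three-form.
- b) For $d=6,7,8$ we have $w_{d-1}\le V_d\le w_{d-1}^{(9-d)/6}$.
- c) In the frame of largest volume, every $k$ dimensional subtorus with $k\ge3$ has volume at least $w_{k-1}$.

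| $d$ | $V_d$ | mean side $V_d^{1/d}$ | Siegel set bound on $V_d$ |
|---|---|---|---|
| 3 | $\sqrt3/2$ | 0.95 | 0.87 |
| 4 | $1/\sqrt2$ | 0.92 | 0.62 |
| 5 | $1/2$ | 0.87 | 0.38 |
| 6 | 0.35 to 0.60 | 0.84 to 0.92 | 0.21 |
| 7 | 0.21 to 0.61 | 0.80 to 0.93 | 0.095 |
| 8 | 0.125 to 0.71 | 0.77 to 0.96 | 0.038 |

The last column is the standard lower bound of reduction theory, in which each simple root modulus is at least $\sqrt3/2$.

**3.** For $d=5,6,7,8$, the squared string coupling of the noncompact theory can always be made at most $2,\ 2\sqrt2,\ 8/\sqrt3,\ 8$ respectively. The first value is optimal.

**4.** For $d=9,10$, the bounds on systoles and couplings in item 1 hold with arbitrary axions throughout the regions found in [3].

Up to a power, $V_d$ is one of Watanabe's generalized Hermite constants [11]. For $d=3,4$ it reduces to a classical constant, and Section 3 is largely a review. To our knowledge items 1 and 4, and the cases $d\ge5$ of items 2 and 3, are new. We have not determined $V_6$, $V_7$ or $V_8$ exactly.

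## 2. Frames

Let $G$ be the split simply connected group $E_d$, with maximal compact subgroup $K$, and let $\Gamma=G(\mathbb Z)$. A vacuum is a double coset $\Gamma hK$. A *frame* is a representative $\sigma h$ with $\sigma\in\Gamma$, written in Iwasawa form
$$\sigma h=\nu\,e^{x}\,o,\qquad o\in K. \tag{2.1}$$

We use the standard dictionary [4]. The unipotent element $\nu$ contains the off-diagonal metric and the form fields. The numbers $L_i=e^{x_i}$ are the Gram–Schmidt lengths of a basis of cycles. Thus the first $k$ cycles span a subtorus of volume $L_1\cdots L_k$. Put $v=\sum x_i=\log V$. The simple roots and the inner product are
$$\alpha_0=x_1+x_2+x_3,\qquad \alpha_i=x_{i+1}-x_i,\qquad (x_i,x_j)=\delta_{ij}-\tfrac19 . \tag{2.2}$$

Each frame has two further readings. Reducing on the first cycle gives type IIA with
$$g_A=L_1^{3/2},\qquad R_i=e^{r_i}=L_iL_1^{1/2}\quad(2\le i\le d),\qquad W_A=R_2\cdots R_d . \tag{2.3}$$
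Here $W_A$ is the volume of the string torus. T-duality on its first cycle gives type IIB, with lengths $1/R_2,R_3,\dots,R_d$ and
$$g_B=L_1/L_2,\qquad W_B=W_A/R_2^2. \tag{2.4}$$

The $r_i$ are orthonormal and $\alpha_0=r_2+r_3$. The set $S$ of all simple roots except $\alpha_1$ is therefore a $D_{d-1}$ system, and it generates T-duality. The invariant coupling $g_D$ of the noncompact theory is given by
$$e^{\phi}=g_D^{-2}=W_A/g_A^2=W_B/g_B^2,\qquad \phi=v-\tfrac{9-d}{2}x_1 . \tag{2.5}$$
The fundamental weights dual to $\alpha_0$ and $\alpha_1$ are
$$\omega_0=\frac{3v}{9-d},\qquad \omega_1=\frac{2\phi}{9-d}.$$

We need three standard tools [12,13].

**(i) Subdiagrams.** A set $I$ of simple roots generates a subgroup $G_I$ with integer points $\Gamma_I$. This subgroup normalizes the unipotent radical of its parabolic. Hence $\Gamma_I$ acts on the moduli of $G_I$ in the usual way, and shifts $x$ only along the coroots of $I$. Linear functions of $x$ orthogonal to $I$ do not change.

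The roots $\alpha_1,\dots,\alpha_{d-1}$ give changes of basis of the M-theory torus. The roots $\alpha_2,\dots,\alpha_{d-1}$ do the same for the IIA torus, and $\alpha_0,\alpha_3,\dots,\alpha_{d-1}$ for the IIB torus. A single root $\alpha$ gives modular transformations of $\chi_\alpha+ie^{\alpha(x)}$, where $\chi_\alpha$ is its axion.

**(ii) Lattices.** The representation of highest weight $\lambda$ contains a $\Gamma$-invariant lattice, which is the sum of its weight components. It has a positive $K$-invariant inner product that is integral on the lattice. The weight spaces are orthogonal, and the highest weight vector $|\lambda\rangle$ is a lattice vector of norm one. In the frame (2.1),
$$e^{-\lambda(x)}=\big\|h^{-1}\sigma^{-1}|\lambda\rangle\big\| . \tag{2.6}$$
A lattice has finitely many vectors of bounded norm. So every dominant weight attains a maximum over the frames of a vacuum.

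Now let $u$ be a lattice vector, and let $\mu$ be minimal among the weights occurring in it. Since $\nu^{-1}$ only adds higher weights,
$$\big\|(\nu e^xo)^{-1}u\big\|\ge e^{-\mu(x)} . \tag{2.7}$$

**(iii) The Siegel property.** Let $x,x'$ be two frames of one vacuum, related by $\sigma$, in which all simple roots are $\ge-C$. If $\alpha_j(x)$ exceeds a constant depending only on $C$ and $d$, then $\sigma$ preserves the line of $|\omega_j\rangle$.

To see this, suppose it does not. Every weight other than $\omega_j$ is $\omega_j-\alpha_j$ minus a bounded sum of simple roots. Then (2.6) and (2.7) give
$$\omega_j(x')\le\omega_j(x)-\alpha_j(x)+C',$$
with $C'$ depending only on $C$ and $d$. The same holds with the frames exchanged. Adding the two inequalities gives $\alpha_j(x)\le C+2C'$.

It follows that if all roots outside $I$ are large, $\sigma$ lies in the parabolic subgroup of $I$. Then $x'$ is reached by an element of $\Gamma_I$.

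## 3. String Tori

Consider an $n$-torus with a $B$-field, $2\le n\le 8$, and the group $\mathrm{Spin}(n,n;\mathbb Z)$. Removing short cycles follows [7], and the Bergé–Martinet argument is that of [8]. We need the volume bound for types A and B separately, so we give the details.

Let $W\ge W'$ be the largest volumes in the two types. Let $s$ be the systole of a torus attaining $W$. Dualizing its shortest cycle gives a torus of the other type with volume $W/s^2$, so $W/s^2\le W'\le W$. Therefore $s\ge1$. Since $W\ge w_ns^n$,
$$W\ge W'\ge w_n\,s^{\,n-2}\ge w_n . \tag{3.1}$$

The Bergé–Martinet constant $\gamma'_n$ is the largest possible product of the shortest lengths of a lattice and its dual. Since $s\ge1$, the dual lattice has a primitive vector of length at most $\gamma_n'$. The inverse of that length can be made the last Gram–Schmidt length. So some frame has
$$R_{\rm last}\ge1/\gamma'_n . \tag{3.2}$$
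We will use the values found by Poor and Yuen [14],
$$\gamma_5'=\sqrt2,\qquad\gamma_6'=\sqrt{8/3},\qquad\gamma_7'=\sqrt3 . \tag{3.3}$$

The bound (3.1) is attained at the enhanced symmetry point of $Q_n$. There the Narain lattice is [15]
$$\{(p_L,p_R)\in Q_n^*\oplus Q_n^*:\ p_L-p_R\in Q_n\}.$$
In any frame of either type, the pure momenta form a null sublattice of rank $n$. In the norm $p_L^2+p_R^2$, its covolume is the inverse of the volume of the torus. On a null sublattice this norm equals $2p_L^2$, and $p_L$ lies in $Q_n^*$. The covolume is thus at least $2^{n/2}(\det Q_n)^{-1/2}=1/w_n$. Hence $W=W'=w_n$.

For $n\ge3$, no other point has either maximum equal to $w_n$. Indeed, equality in (3.1) forces $s=1$ and $W=w_n$, so the period lattice is $Q_n/\sqrt2$. Two roots $a,b$ with $a\cdot b=-1$ span a subtorus of area $\sqrt3/2$. A modular transformation of $B(a,b)+i\sqrt3/2$ would enlarge it, and with it $W$, unless $B(a,b)\equiv\frac12$ mod 1.

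Now take a path $a_1,\dots,a_j$ in the Dynkin diagram, and apply this to $a=a_1+\dots+a_{j-1}$ and $b=a_j$. Induction on $j$ determines $B$ on every pair of simple roots, and gives
$$B(a,b)\equiv\tfrac12\,a\cdot b \pmod 1\qquad(a,b\in Q_n). \tag{3.4}$$

One more property of this point will be needed. A nonzero null vector has squared norm at least twice the minimum of $Q_n^*$. This is $m_n=2,\ 8/3,\ 3$ for $n=5,6,7$. Let $P_k$ be the product of the last $k$ Gram–Schmidt lengths in any frame. The corresponding momenta form a null lattice of rank $k$ and covolume $1/P_k$. Hermite's inequality gives
$$P_k^{-2}\ge(m_n/\gamma_k)^k . \tag{3.5}$$

## 4. The Three Descriptions

### Existence

The strategy of [3] is to increase the eleven dimensional volume by Weyl reflections. We instead take a frame that maximizes $\omega_0$ over all of $\Gamma$, which exists by (ii).

Changes of basis do not affect $\omega_0$. Choose the first cycle to be a shortest one, so that $L_1$ is the systole. Choose the second to be shortest in the quotient by the first, so that $R_2$ is the systole of the IIA torus. The second cycle can be shifted to have component at most $L_1/2$ along the first, and its length is at least $L_1$. Hence
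$$L_2\ge\tfrac{\sqrt3}{2}L_1 . \tag{4.1}$$
Also, $\omega_0-\frac12\log W_A$ is orthogonal to $S$. So no element of $\Gamma_S$ increases $W_A$.

There are three cases.

- If $L_1\ge1$, the frame is of kind (M).
- If $L_1<1$ and $R_2\ge1$, then $g_A<1$ and the frame is of kind (A).
- If $L_1<1$ and $R_2<1$, use the IIB reading. By (4.1), $g_B\le2/\sqrt3$. Let $s$ be the systole of the IIB torus. A change of IIB basis that puts its shortest cycle first gives a IIA volume $W_B/s^2$. This cannot exceed $W_A=W_BR_2^2$. So $s\ge1/R_2>1$, and the frame is of kind (B).

In cases (A) and (B) the volume is at least $w_{d-1}$, by the definition of $w_{d-1}$. In case (M) the systole alone gives only $w_d$. The stronger bound is $V_*\ge w_{d-1}$, which we prove in Sections 5 to 7.

### Optimality

Call a frame *good* if it obeys the systole and coupling bounds of (M), (A) or (B). Give the torus in question a Korkine–Zolotareff basis, by continuing the choice of shortest cycles made above. This leaves the relevant string coupling unchanged. The first length is then the systole, and successive lengths have ratios at least $\sqrt3/2$.

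The roots not belonging to this torus are also bounded below.

- In case (M), $\alpha_0=x_1+x_2+x_3\ge3\log(\sqrt3/2)$.
- In case (A), $\alpha_1=\log(R_2/g_A)\ge0$ and $\alpha_0=\log(R_2R_3)\ge\log(\sqrt3/2)$.
- In case (B), $\alpha_1=-\log g_B$ and $\alpha_2=\log(R_3/R_2)$ are both $\ge\log(\sqrt3/2)$.

So (iii) applies to all good frames. Four families of vacua now test the constants.

*First*, take $L_1$ near 1 and $1\ll L_2\ll\dots\ll L_d$. All simple roots are large, so every good frame has this same $x$. Kind (B) is excluded because $1/R_2$ is small. For $L_1>1$ only (M) is possible, with systole $L_1$. For $L_1<1$ only (A) is possible, with $g_s=L_1^{3/2}$. Letting $L_1\to1$ shows that the systole bound in (M) and the coupling bound in (A) are optimal.

*Second*, take $g_A\ll1$, $R_2$ near 1, and $1\ll R_3\ll\dots\ll R_d$. Again $x$ is unique, and (M) is excluded. For $R_2>1$ only (A) is possible, with systole $R_2$. For $R_2<1$ only (B) is possible, with systole $1/R_2$. So both string systole bounds are optimal.

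*Third*, take type IIB with axio-dilaton $e^{i\pi/3}$ and $1\ll1/R_2\ll R_3\ll\dots\ll R_d$. All roots except $\alpha_1$ are large, so good frames differ from this one only by S-duality. In all of them the area $L_1L_2$ has the same small value, and $L_2/L_1\le\sqrt3/2$. The small area excludes (M). It also excludes (A), because $R_2^2=(L_1L_2)^{3/2}(L_2/L_1)^{1/2}$. What remains is (B) with $g_s\ge2/\sqrt3$.

*Fourth*, take the enhanced symmetry point of $Q_{d-1}$ at very weak coupling. Now $\alpha_1$ is large, so every good frame is T-dual to this one. By Section 3, all of them have $W_A,W_B\le w_{d-1}$. By (2.5) they all have small $g_A$, which excludes (M). So the volume bound is optimal for every $d\le8$.

## 5. The 3-torus and the 4-torus

For $d=3$ the volume enters through $C_{123}+iV$, on which $SL(2;\mathbb Z)$ acts. Hence $V_*\ge\sqrt3/2$, with equality at $C_{123}+iV=e^{i\pi/3}$.

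For $d=4$ the moduli describe the shape of Rozali's five-torus [1,16]. Up to a common factor, its Gram–Schmidt lengths are
$$(1/V,\ 1/L_4,\ 1/L_3,\ 1/L_2,\ 1/L_1).$$
The logarithms of the successive ratios are $\alpha_0,\alpha_3,\alpha_2,\alpha_1$, and the product of the lengths is $V^{-2}$. At unit covolume the first basis vector therefore has squared length $V^{-6/5}$. Any primitive vector can be made the first by $SL(5;\mathbb Z)$. Thus $V_*^{-6/5}$ is the minimum of a five dimensional lattice of unit covolume. Since $\gamma_5=2^{3/5}$,
$$V_*\ge1/\sqrt2 , \tag{5.1}$$
with equality exactly when the five-torus has the shape of $D_5$.

## 6. The 5-torus

Here $G=\mathrm{Spin}(5,5)$ is the T-duality group of an auxiliary five-torus, as in the little string description [17]. Define
$$\rho_j=\tfrac12v-x_{6-j},\qquad j=1,\dots,5 . \tag{6.1}$$
By (2.2) the $\rho_j$ are orthonormal, and
$$\alpha_0=\rho_1+\rho_2,\qquad \alpha_{5-j}=\rho_{j+1}-\rho_j\quad(1\le j\le4).$$
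So the $e^{\rho_j}$ are the lengths of a string torus of type A. If $\Lambda$ is the period lattice of the M-theory torus, the auxiliary lattice is $V^{1/2}\Lambda^*$. Its $B$-field is the Poincaré dual of the three-form, and its volume is $V^{3/2}$. Applying (3.1) to type A gives
$$V_*\ge w_5^{2/3}=\tfrac12 . \tag{6.2}$$

By Section 3, exactly one vacuum attains this bound. In its frame of largest volume $V^{1/2}\Lambda^*=D_5/\sqrt2$, so
$$\Lambda=D_5^*=\mathbb Z^5\cup\big(\mathbb Z^5+(\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12)\big).$$
By (3.4), the period of the three-form on the cycle dual to $a\wedge b$, for $a,b\in D_5$, is $\frac12a\cdot b$ mod 1. This vacuum and the extremal one for $d=4$ are the points which Bossard and Loty conjecture to minimize the $R^4$ coupling [6].

Finally, $\phi=v-2x_1=2\rho_5$. By (3.2) and (3.3), every vacuum has a frame with
$$g_D^2\le(\gamma_5')^2=2 . \tag{6.3}$$
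Equation (3.5) with $k=1$ shows that the $D_5$ point saturates this.

## 7. The 6-, 7- and 8-tori

### The lower bound

We first bound the string coupling, by an induction of the kind Mordell used for Hermite's constant (compare [11]). Suppose that every vacuum on $T^{d-1}$ has a frame with $g_D^2\le c_{d-1}$.

Write $\phi_d$ for (2.5). Write $\phi_{d-1}$ for the same function formed from the first $d-1$ cycles, with $d-1$ in place of $d$. Define
$$\kappa=v+(9-d)x_d .$$
This is $9-d$ times the fundamental weight dual to $\alpha_{d-1}$. It is therefore invariant under the duality group $E_{d-1}(\mathbb Z)$ of the first $d-1$ cycles. Using $r_d=x_d+\frac12x_1$, one checks that
$$\kappa=\phi_d+(9-d)\,r_d,\qquad (10-d)\,\phi_d=(9-d)\,\phi_{d-1}+\kappa . \tag{7.1}$$

Let $\phi^*$ and $\kappa^*$ be the maxima of $\phi_d$ and $\kappa$ over the frames of a given vacuum.

Start from a frame attaining $\phi^*$. By (3.2), a T-duality arranges $r_d\ge-\log\gamma'_{d-1}$ without changing $\phi_d$. The first identity in (7.1) gives
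$$\kappa^*\ge\phi^*-(9-d)\log\gamma_{d-1}' . \tag{7.2}$$

Next start from a frame attaining $\kappa^*$. An element of $E_{d-1}(\mathbb Z)$ arranges $\phi_{d-1}\ge-\log c_{d-1}$ without changing $\kappa$. The second identity gives
$$(10-d)\,\phi^*\ge\kappa^*-(9-d)\log c_{d-1} . \tag{7.3}$$

Adding these and dividing by $9-d>0$, we find $\phi^*\ge-\log(c_{d-1}\gamma'_{d-1})$. So we may take $c_d=c_{d-1}\gamma_{d-1}'$. Starting from $c_5=2$ and using (3.3),
$$c_6=2\sqrt2,\qquad c_7=8/\sqrt3,\qquad c_8=8 . \tag{7.4}$$
This proves item 3. In each case $c_d=1/w_{d-1}$.

Now (2.3) and (2.5) imply
$$v=\frac{9-d}{6}\log W_A+\frac{d-3}{6}\,\phi . \tag{7.5}$$
Choose a frame with $e^\phi\ge w_{d-1}$. By (3.1), a T-duality then arranges $W_A\ge w_{d-1}$ at fixed $\phi$. The coefficients in (7.5) are positive and sum to one, so
$$V_*\ge w_{d-1}. \tag{7.6}$$
This also completes the proof of item 1.

Item 2c follows as well. Any $k$ dimensional subtorus can be taken to be spanned by the first $k$ cycles. An element of its duality group $E_k(\mathbb Z)$ shifts $x$ by some multiple $t$ of the coroot of $\alpha_0$, plus coroots that change neither its volume nor $V$. The logarithm of its volume changes by $t(9-k)/3$, and $v$ changes by $t(9-d)/3$. In the frame of largest $V$, the subtorus therefore cannot be enlarged, and the bound for $T^k$ applies to it.

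### The upper bound

Put $n=d-1$. Take $h\in G_S$ at the enhanced symmetry point of $Q_n$. Thus $\phi=0$, and all axions outside $G_S$ vanish. By (7.5) this vacuum has a frame of volume $w_n^{(9-d)/6}$. We show that it has no larger one.

Grade the representation of highest weight $\omega_0$ by the level $(\,\cdot\,,\omega_1)$. The levels are mutually orthogonal and are preserved by $G_S$.

Fix $\sigma\in\Gamma$, and let $x'$ be the frame $\sigma h$. Let $\mathcal B$ denote the Borel subgroup. The Bruhat decomposition and the identity $G_S(\mathbb Q)=\Gamma_S\,(\mathcal B\cap G_S)(\mathbb Q)$ [12] give
$$\sigma^{-1}|\omega_0\rangle=\delta\big(c\,|\mu\rangle+\text{higher levels}\big),\qquad\delta\in\Gamma_S .$$
Here $\mu$ is a Weyl conjugate of $\omega_0$ which is dominant for $S$. The unit lattice vector $|\mu\rangle$ is a highest weight vector for $G_S$. The coefficient $c$ is a nonzero integer, because the vector in parentheses lies in the lattice.

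Keeping only the lowest level in (2.6), we get
$$\omega_0(x')\le\mu(x''), \tag{7.7}$$
where $x''$ is the T-dual frame $\delta^{-1}h$. Since $\phi(x'')=0$, we may replace $\mu$ by its projection $\mu_S$ to the span of $S$.

The weight $\mu_S$ is a sum of fundamental weights of $D_n$. These are $\frac12\log W_A$, $\frac12\log W_B$, and $\log P_k$ for $1\le k\le n-2$. Each summand contributes a factor to $e^{-2\mu_S(x'')}$. The first two contribute at least $1/w_n$. By (3.5), the others contribute at least the following.

| $n$ | $k=1,2,\dots$ | $1/w_n$ |
|---|---|---|
| 5 | $2,\ 3,\ 4$ | $2\sqrt2$ |
| 6 | $8/3,\ 16/3,\ 256/27,\ 1024/81$ | $8/\sqrt3$ |
| 7 | $3,\ 27/4,\ 27/2,\ 81/4,\ 243/8$ | $8$ |

Every factor is at least $m_n$, and $m_n^2\ge1/w_n$. So $e^{-2\mu_S(x'')}\ge1/w_n$, except possibly in three cases: $\mu_S=0$, $\mu_S=\log P_1$, and, for $n=7$, $\mu_S=\log P_2$. Their squared norms are 0, 1 and 2.

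None of these occurs. We have $|\omega_0|^2=d/(9-d)$ and $|\omega_1|^2=4/(9-d)$. The level $\ell=(\mu,\omega_1)$ is an integer, since $(\omega_0,\omega_1)=(d-3)/(9-d)$ is one. Hence
$$|\mu_S|^2=\frac d{9-d}-\frac{9-d}{4}\,\ell^2 .$$
The possible values are:

- for $d=6$: $2,\ \frac54$;
- for $d=7$: $\frac72,\ 3,\ \frac32$;
- for $d=8$: $8,\ \frac{31}4,\ 7,\ \frac{23}4,\ 4,\ \frac74$.

Thus (7.7) gives $\omega_0(x')\le\frac12\log w_n$ in every frame. This vacuum has $V_*=w_n^{(9-d)/6}$, which proves item 2b.

## 8. The 9-torus and the 10-torus

Now let $G$ be the Kac–Moody group, and let $\Gamma$ be generated by the same $SL(2;\mathbb Z)$ subgroups as before. For $d=9$ we keep a spectator coordinate $x_{10}$, which completes the affine Cartan subalgebra. In both cases $\omega_0=-3(x_1+\dots+x_{10})$. Tool (i) still holds for subdiagrams of finite type. The lattice, the inner product and equations (2.6) and (2.7) hold in the integrable module of highest weight $\omega_0$ [18].

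Assume that in some frame $h=\nu e^xo$, with $\nu$ arbitrary, $x$ lies in the interior of the Tits cone. This means
$$V>1\quad(d=9),\qquad\qquad \sum_i x_i>0\ \text{ and }\ \sum_{i<j}x_ix_j>0\quad(d=10). \tag{8.1}$$
These are the regions of [3].

The derivation of the systole and coupling bounds in Section 4 used only subdiagrams of finite type, together with the existence of a maximum of $\omega_0$. So we need only show that this maximum exists. The argument is of the kind Garland gave for loop groups [18].

For each $y$ in the Tits cone, the values $\mu(y)$ on the weights of the module are bounded above. To see this, conjugate $y$ into the fundamental chamber. Now place $x$ in the interior of a full dimensional simplex with vertices $y_j$ in the cone. A lower bound on $\mu(x)$ then bounds every $\mu(y_j)$ on both sides. Hence only finitely many weights have $\mu(x)$ above any given number.

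Let $u$ be a lattice vector with $\|h^{-1}u\|\le C$. By (2.7), its minimal weights belong to a fixed finite set. Its other weights lie between these and $\omega_0$. So $u$ lies in a fixed finite dimensional subspace. On that subspace $\|h^{-1}u\|$ is a norm, and there are only finitely many such $u$. By (2.6) the maximum exists, which proves item 4.

Some restriction is necessary. For $d=9$, $v$ is orthogonal to every simple root, so $V$ is duality invariant. A good frame has $V\ge w_9$ in case (M), and $V=W/g_s^2\ge\frac34w_8$ in cases (A) and (B). A sufficiently small 9-torus therefore has no good frame, whatever its axions.

## 9. Conclusions

We return to the limit studied in [1]. Let $4\le d\le8$ and $y=(1,\dots,1)$. Shrinking at fixed shape and fixed form fields is the path $\nu m\,e^{-ty}$. Here $m$ belongs to the geometric Levi subgroup, and $\nu$ to the unipotent radical containing the form fields.

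A standard argument describes this path. By Moore's ergodicity theorem [19], for almost every $h$ the path $he^{-ty}$ accumulates at every point of $\Gamma\backslash G$. Write $h=\nu m\nu^-$, with $\nu^-$ in the opposite unipotent radical. Then
$$he^{-ty}=\nu e^{-ty}\,m\,\big(e^{ty}\nu^-e^{-ty}\big),$$
and the last factor tends to 1. So the accumulation property depends only on $\nu$. The function $V_*$ is continuous by (2.6). Therefore, for every shape and almost every value of the form fields,
$$\liminf_{t\to\infty}V_*=V_d .$$

The limits found in [1] thus depend on the special choice of vanishing form fields. A generic shrinking torus returns again and again arbitrarily close to the smallest volume. At every stage it has a description of kind (M), (A) or (B), with the optimal constants of item 1. Near those thresholds corrections are of order one, so the bounds locate the best available description without making it perturbative. They also do not address the separate failure of Matrix theory to decouple from gravity for $d\ge6$ [20].

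The main open problem is to close the intervals for $V_6$, $V_7$ and $V_8$. This amounts to computing a Hermite constant for each of the three split groups $E_6$, $E_7$ and $E_8$.

## References

[1] W. Fischler, E. Halyo, A. Rajaraman and L. Susskind, *The incredible shrinking torus*, hep-th/9703102.

[2] S. Elitzur, A. Giveon, D. Kutasov and E. Rabinovici, *Algebraic aspects of matrix theory on $T^d$*, hep-th/9707217.

[3] T. Banks, W. Fischler and L. Motl, *Dualities versus singularities*, hep-th/9811194.

[4] N. Obers and B. Pioline, *U-duality and M-theory*, hep-th/9809039.

[5] S. Baines, V. Collazuol, B. Fraiman, M. Graña and D. Waldram, *EFTs with symmetric moduli spaces: the landscape and the swampland*, arXiv:2605.26212, and references therein.

[6] G. Bossard and A. Loty, *Saturating unitarity bounds at U-duality symmetric points*, arXiv:2308.02847.

[7] E. Silverstein, *Large-small equivalence in string theory*, hep-th/9201009.

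[8] A. Mehra, *Extremal geometry of Narain lattices*, arXiv:2612.03720.

[9] J. Martinet, *Perfect Lattices in Euclidean Spaces*, Springer (2003). The values and their uniqueness are due to Gauss, Korkine and Zolotareff, Blichfeldt, Barnes and Vetchinkin.

[10] C. Hull and P. Townsend, *Unity of superstring dualities*, hep-th/9410167.

[11] T. Watanabe, *Fundamental Hermite constants of linear algebraic groups*, J. Math. Soc. Japan **55** (2003) 1061.

[12] R. Steinberg, *Lectures on Chevalley Groups*, Yale (1968).

[13] A. Borel, *Introduction aux groupes arithmétiques*, Hermann (1969).

[14] C. Poor and D. Yuen, *The Bergé–Martinet constant and slopes of Siegel cusp forms*, Bull. London Math. Soc. **38** (2006) 913.

[15] A. Giveon, M. Porrati and E. Rabinovici, *Target space duality in string theory*, hep-th/9401139.

[16] M. Rozali, hep-th/9702136.

[17] N. Seiberg, hep-th/9705221.

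[18] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge (1990); H. Garland, *The arithmetic theory of loop groups*, Publ. Math. IHÉS **52** (1980) 5.

[19] C. C. Moore, *Ergodicity of flows on homogeneous spaces*, Amer. J. Math. **88** (1966) 154.

[20] A. Sen, hep-th/9709220; N. Seiberg, hep-th/9710009.
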